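\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\title{Real polarizations and the finiteness\\ of Calabi--Yau moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\om}{\omega}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\trace}{\mathrm{trace}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Symp}{\mathrm{Symp}}
\newcommand{\INT}{\mathrm{int}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\step}[2]{\medskip\noindent{\bf Step~#1.} {\it #2}\par\medskip\noindent}

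\begin{document}
\maketitle

\begin{abstract}
In every dimension, a closed manifold carries only finitely many deformation classes of Calabi--Yau structures with a given K\"ahler class. The class need not be rational, and it may vary in any compact set of classes of positive volume. This follows from a Koll\'ar--Matsusaka theorem for real polarizations, in which the integrality of the class is replaced by an $L^2$ bound on a basis of the N\'eron--Severi group. The main new ingredient is that every divisor class is the difference of two pseudoeffective classes whose degrees are controlled by its $L^2$ norm.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}\label{sec:INTRO}

Garc\'{\i}a-Prada, Salamon, and Trautwein~\cite{GPST} describe the Calabi--Yau Teichm\"uller space of a closed manifold in terms of a family of polarized Teichm\"uller spaces, one for each symplectic form. A basic global question is whether the corresponding moduli spaces are of finite type. For a rational symplectic class this follows from the theorem of Koll\'ar and Matsusaka~\cite{KM}. For an irrational class there is no line bundle to which that theorem can be applied. Nor can one simply pass to a nearby rational class, because infinitely many complex structures might have thinner and thinner K\"ahler cones around the given class. We prove that finiteness holds nevertheless.

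A {\bf Calabi--Yau manifold} is a closed connected complex manifold that admits a K\"ahler form and has real first Chern class zero. We impose no condition on its holonomy or fundamental group, and its complex dimension is always $n\ge2$. For a K\"ahler class $a$ and a real $(1,1)$-class $x$ define the {\bf degree} and the {\bf Hodge norm} by
\begin{equation}\label{eq:NORM}
\deg_a(x):=\frac{x\cdot a^{n-1}}{a^n},\qquad
|x|_a^2:=n^2\deg_a(x)^2-n(n-1)\frac{x^2\cdot a^{n-2}}{a^n}.
\end{equation}
Thus $|x|_a^2$ is the mean square of the harmonic representative of $x$ for any K\"ahler metric in the class $a$. If $X$ is projective, we denote by $N^1(X)\subset H^2(X;\R)$ the real span of the Chern classes of holomorphic line bundles. The K\"ahler classes in $N^1(X)$ are called {\bf ample}, and the limits of classes of effective real divisors are called {\bf pseudoeffective}.

\medskip\noindent{\bf Theorem~A (Effective Divisors).}
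{\it Let $X$ be a projective Calabi--Yau manifold and let $a$ be an ample class. Then for every $x\in N^1(X)$ there exist pseudoeffective classes $x^+,x^-$ such that}
$$
x=x^+-x^-,\qquad \deg_a(x^+)+\deg_a(x^-)\le2|x|_a.
$$

\begin{proof}
See Theorem~\ref{thm:DIFF}.
\end{proof}

One cannot in general take $x^+$ to be a multiple of $a$. Indeed, if $n\ge3$ and $a$ approaches a class that contracts a divisor $E$ to a point, then $|E|_a$ tends to zero, while the smallest $\lambda$ for which $\lambda a-E$ is pseudoeffective does not. Theorem~A avoids this difficulty and still suffices to produce a big line bundle of controlled volume. The next theorem improves this line bundle to an ample one.

\medskip\noindent{\bf Theorem~B (Real Polarizations).}
{\it For all $n\ge2$ and $v>0$ there is a constant $C$ with the following property. Let $X$ be a projective Calabi--Yau manifold of dimension $n$, let $a$ be an ample class, and let $e_1,\dots,e_\rho$ be classes of line bundles that form a basis of $N^1(X)$. Suppose that
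$$
a^n\le v,\qquad |e_1|_a+\cdots+|e_\rho|_a\le1.
$$
Then there is an ample line bundle $B$ on $X$ such that $Ca-B$ is pseudoeffective. The manifolds $X$ with this property occur as fibers of finitely many smooth projective families.}

\begin{proof}
See Theorem~\ref{thm:BOUND}.
\end{proof}

No bound is assumed on the Picard number, or on the diameter or curvature of any metric. When $h^{2,0}=0$ the criterion is also necessary for boundedness (Corollary~\ref{cor:CRIT}). Its hypothesis involves only the intersection numbers in~\eqref{eq:NORM}, so it can be verified from the topology.

Fix a closed connected oriented $2n$-manifold $M$. As in~\cite{GPST}, let $\sJ_{\INT,0}(M)$ be the space of Calabi--Yau complex structures compatible with the orientation, and let
$$
\sM_0(M):=\sJ_{\INT,0}(M)/\Diff^+(M)
$$
be the moduli space. Two complex structures belong to the same {\bf deformation class} if one of them can be joined, by a piecewise smooth path in $\sJ_{\INT,0}(M)$, to a pullback of the other under an element of $\Diff^+(M)$.

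\medskip\noindent{\bf Theorem~C (Finiteness).}
{\it Let $K\subset H^2(M;\R)$ be a compact set such that $a^n>0$ for all $a\in K$. Then the complex structures in $\sJ_{\INT,0}(M)$ that admit a K\"ahler class in $K$ belong to finitely many deformation classes.}

\begin{proof}
See Theorem~\ref{thm:FINITE}.
\end{proof}

In particular, on every closed symplectic manifold $(M,\om)$ with real first Chern class zero, the compatible complex structures belong to finitely many deformation classes. Let $\sJ_{\INT,0}(M,\om)$ be the space of those compatible complex structures whose K\"ahler metric is Ricci-flat, and let
$$
\sM_0(M,\om):=\sJ_{\INT,0}(M,\om)/\Symp(M,\om)
$$
be the polarized moduli space. All its elements have the same Hodge number $h^{2,0}$, by the Hodge--Riemann relations. This number vanishes when the holonomy is $\mathrm{SU}(n)$ with $n\ge3$.

\medskip\noindent{\bf Theorem~D (Polarized Moduli).}
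{\it If $h^{2,0}=0$, then $\sM_0(M,\om)$ has finitely many connected components, whether or not the class of $\om$ is rational.}

\begin{proof}
See Theorem~\ref{thm:POL}.
\end{proof}

Moduli spaces of K\"ahler manifolds with a real polarization were constructed by Fujiki and Schumacher~\cite{FS}. For hyperk\"ahler manifolds, Huybrechts~\cite{HUY} proved that the underlying smooth manifold determines finitely many deformation classes. Birkar~\cite{BIRKAR} extended the Koll\'ar--Matsusaka theorem to singular Calabi--Yau varieties with a nef and big Weil divisor. In dimension three, Wilson~\cite{WILSON1} used Gromov--Witten invariants to recover the K\"ahler cone of a general Calabi--Yau structure from the symplectic form, which gives finiteness for a fixed form. He also asked whether the diffeomorphism type alone determines a Calabi--Yau threefold up to finitely many families. He proved this for Picard number two and for threefolds without rigid non-movable surfaces~\cite{WILSON2}, and obtained partial results for Picard number three~\cite{WILSON3}.

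We do not settle Wilson's question. Theorem~C reduces it, in all dimensions and for all Picard numbers, to a neighborhood of the hypersurface $\{a^n=0\}$. Namely, if $J_1,J_2,\dots\in\sJ_{\INT,0}(M)$ lie in distinct deformation classes, then the supremum of $a^n$ over the K\"ahler classes of $J_i$ with $\|a\|=1$ tends to zero, for any fixed norm on $H^2(M;\R)$.

The analytic input for Theorem~A is the solution of generalized Monge--Amp\`ere equations by Datar and Pingali~\cite{DP}, which builds on work of G.~Chen~\cite{CHEN}. We use the one equation in this family whose numerical condition involves only divisors. The proof of Theorem~B relies on Birkar's effective birationality theorem~\cite{BIRKAR}, on the methods of Hacon, McKernan, and Xu~\cite{HMX}, and on Shokurov's idea of using lengths of extremal rays to approximate real nef classes (see~\cite{BIRKAR2}). These results are stated in Appendix~\ref{app:POS}.

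\section{Effective divisors}\label{sec:EFF}

\subsection*{The Hodge norm}

Let $(Y,\om)$ be a closed K\"ahler manifold of dimension $n$ and put $a:=[\om]$. Denote by $\xi_{jk}$ the coefficients of a real $(1,1)$-form $\xi$ in a unitary frame, normalized so that $\om_{jk}=\delta_{jk}$, and put $|\xi|^2:=\sum_{j,k}|\xi_{jk}|^2$. Then
$$
n\,\xi\wedge\om^{n-1}=\trace(\xi)\,\om^n,\qquad
n(n-1)\,\xi^2\wedge\om^{n-2}=\bigl(\trace(\xi)^2-|\xi|^2\bigr)\om^n.
$$
If $\xi$ is the harmonic representative of a class $x$, then its trace is the constant $n\deg_a(x)$. Hence~\eqref{eq:NORM} takes the form
\begin{equation}\label{eq:L2}
|x|_a^2=\frac{1}{a^n}\int_Y|\xi|^2\om^n.
\end{equation}
Both $\deg_a(x)$ and $|x|_a$ are homogeneous of degree $-1$ in $a$.

\subsection*{Differences of pseudoeffective classes}

\begin{theorem}\label{thm:DIFF}
Let $X$ be a projective Calabi--Yau manifold, let $a$ be an ample class, and let $x\in N^1(X)$. Then there exist pseudoeffective classes $x^\pm$ such that $x=x^+-x^-$ and $\deg_a(x^+)+\deg_a(x^-)\le2|x|_a$.
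\end{theorem}

\begin{proof}
See page~\pageref{proof:DIFF}.
\end{proof}

The theorem is dual to an estimate for curve classes. Lemma~\ref{le:EST} proves this estimate for complete intersections. Lemma~\ref{le:CURVE}, which is a variant of a result of Lehmann and Xiao~\cite{LX}, reduces the general case to this one.

\begin{lemma}[{\bf Complete Intersections}]\label{le:EST}
Let $Y$ be a projective manifold of dimension $n$ and let $\alpha,\beta$ be ample classes such that
\begin{equation}\label{eq:STABLE}
\beta^{n-1}\cdot V<\alpha^{n-1}\cdot V
\end{equation}
for every prime divisor $V\subset Y$. Then $|\beta^{n-1}\cdot x|\le\alpha^n|x|_\alpha$ for all $x\in N^1(Y)$.
\end{lemma}

\begin{proof}
The class $\alpha$ is a positive combination of classes of prime divisors, so~\eqref{eq:STABLE} implies $\beta^{n-1}\cdot\alpha<\alpha^n$. Choose a K\"ahler form $\chi$ in the class $\beta$. By Theorem~\ref{thm:DP} there is a K\"ahler form $\om$ in the class $\alpha$ such that
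\begin{equation}\label{eq:MA}
\chi^{n-1}\wedge\om\le\om^n.
\end{equation}
At a given point choose a unitary frame for $\om$ in which $\chi$ is diagonal, with eigenvalues $\lambda_j>0$, and put $\mu_j:=\prod_{k\ne j}\lambda_k$. Then every real $(1,1)$-form $\xi$ satisfies
$$
\chi^{n-1}\wedge\xi=\frac1n\Bigl(\sum_j\mu_j\xi_{jj}\Bigr)\om^n.
$$
With $\xi=\om$ this turns~\eqref{eq:MA} into the inequality $\sum_j\mu_j\le n$. Hence $|\chi^{n-1}\wedge\xi|\le|\xi|\,\om^n$ for all $\xi$. Now let $\xi$ be the $\om$-harmonic representative of $x$. Then, by~\eqref{eq:L2} and the Cauchy--Schwarz inequality,
$$
|\beta^{n-1}\cdot x|\le\int_Y|\xi|\,\om^n\le\alpha^n|x|_\alpha.
$$
This proves Lemma~\ref{le:EST}.
\end{proof}

Call a linear functional $\gamma:N^1(X)\to\R$ {\bf special} if there exist a projective manifold $Y$, a birational morphism $\pi:Y\to X$, and a nef class $P\in N^1(Y)$ such that
\begin{equation}\label{eq:SPECIAL}
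\gamma(x)=P^{n-1}\cdot\pi^*x,\qquad P^{n-1}\cdot E=0
\end{equation}
for all $x\in N^1(X)$ and all $\pi$-exceptional prime divisors $E$.

\begin{lemma}[{\bf Curve Classes}]\label{le:CURVE}
Let $X$ be a projective Calabi--Yau manifold. Then every linear functional on $N^1(X)$ that is positive on all nonzero pseudoeffective classes is a limit of special functionals.
\end{lemma}

\begin{proof}
Let $\gamma$ be such a functional. The pseudoeffective classes $D$ with $\gamma(D)=1$ form a compact set, and the volume attains its maximum on this set at a big class $D$. By part~(iii) of Theorem~\ref{thm:VOL} the volume is continuously differentiable on the big cone, so $d\vol(D)$ is a positive multiple of $\gamma$. After rescaling $D$ we have $d\vol(D)=n\gamma$. Since rational classes are dense, it suffices to show that $\frac1nd\vol(D)$ is special for every big rational class $D$.

By part~(i) of Theorem~\ref{thm:MMP} there are a birational morphism $\pi:Y\to X$ and a nef class $P$ such that $\pi^*D-P$ is effective and $P^n=\vol(D)$. For $z\in N^1(Y)$ we have
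$$
\vol(\pi^*D+tz)\ge\vol(P+tz)
$$
for all $t$, with equality at $t=0$. Both sides are differentiable at $t=0$, so their derivatives agree. Thus
$$
d\vol(\pi^*D)z=nP^{n-1}\cdot z.
$$
With $z=\pi^*x$ this is the first equation in~\eqref{eq:SPECIAL}. If $E$ is exceptional, then $\vol(\pi^*D+tE)=\vol(D)$ for all $t\ge0$, and this gives the second equation. This proves Lemma~\ref{le:CURVE}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:DIFF}]\label{proof:DIFF}
By homogeneity we may assume that $a^n=1$. Denote by $\mathscr{I}$ the set of linear functionals $\gamma$ on $N^1(X)$ such that
$$
0\le\gamma(y)\le\deg_a(y)
$$
for all pseudoeffective classes $y$.

\step{1}{If $\gamma\in\mathscr{I}$ and $x\in N^1(X)$, then $|\gamma(x)|\le|x|_a$.}
The set $\mathscr{I}$ is convex and contains $\frac12\deg_a$ in its interior. Hence, by Lemma~\ref{le:CURVE}, its special elements are dense in it. So assume that $\gamma$ is given by~\eqref{eq:SPECIAL}. For every prime divisor $V\subset Y$ the divisor $\pi^*\pi_*V-V$ is supported on exceptional divisors. Therefore
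\begin{equation}\label{eq:PV}
P^{n-1}\cdot V=\gamma(\pi_*V)\le a^{n-1}\cdot\pi_*V=(\pi^*a)^{n-1}\cdot V.
\end{equation}
Choose an ample class $h$ on $Y$ such that $h-P$ is ample. Given $\varepsilon>0$, choose $\delta>0$ with $(1+\delta)^{n-1}-1<\varepsilon^{n-1}$ and define the ample classes
$$
\alpha:=\pi^*a+\varepsilon h,\qquad\beta:=P+\delta h.
$$
Then~\eqref{eq:PV} gives
\begin{align*}
\beta^{n-1}\cdot V
&\le P^{n-1}\cdot V+\bigl((1+\delta)^{n-1}-1\bigr)h^{n-1}\cdot V\\
&<(\pi^*a)^{n-1}\cdot V+\varepsilon^{n-1}h^{n-1}\cdot V\\
&\le\alpha^{n-1}\cdot V
\end{align*}
for every prime divisor $V$. Hence $|\beta^{n-1}\cdot\pi^*x|\le\alpha^n|\pi^*x|_\alpha$ by Lemma~\ref{le:EST}. As $\varepsilon$ tends to zero, the left hand side converges to $|\gamma(x)|$ and, by~\eqref{eq:NORM}, the right hand side converges to $|x|_a$. This proves Step~1.

\step{2}{We prove Theorem~\ref{thm:DIFF}.}
Let $\mathscr{C}$ be the set of all differences $x^+-x^-$ of pseudoeffective classes with $\deg_a(x^+)+\deg_a(x^-)\le1$. It is compact, convex, and symmetric. Let $\gamma$ be a linear functional with $|\gamma|\le1$ on $\mathscr{C}$. Then $|\gamma(y)|\le\deg_a(y)$ for all pseudoeffective $y$. Hence the functionals $\gamma_\pm:=\frac12(\deg_a\pm\gamma)$ belong to $\mathscr{I}$, and Step~1 gives
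$$
|\gamma(x)|\le|\gamma_+(x)|+|\gamma_-(x)|\le2|x|_a.
$$
By the Hahn--Banach theorem this implies $x\in2|x|_a\mathscr{C}$. This proves Theorem~\ref{thm:DIFF}.
\end{proof}

\section{Real polarizations}\label{sec:BOUND}

\subsection*{Construction of an ample line bundle}

We write $x\le y$ when $y-x$ is pseudoeffective, and we use the same symbol for a divisor, its line bundle, and its class. Pullbacks of classes under birational morphisms are often omitted from the notation. The relation $x\le y$ is preserved by pullback and pushforward, and it implies the corresponding inequality for volumes and for intersection numbers with nef classes.

\begin{theorem}\label{thm:BOUND}
For all $n\ge2$ and $v>0$ there is a constant $C=C(n,v)$ with the following property. Let $X$ be a projective Calabi--Yau manifold of dimension $n$, let $a$ be an ample class, and let $e_1,\dots,e_\rho$ be line bundles whose classes form a basis of $N^1(X)$. Assume
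\begin{equation}\label{eq:HYP}
a^n\le v,\qquad\sum_{k=1}^\rho|e_k|_a\le1.
\end{equation}
Then there is an ample line bundle $B$ on $X$ with $B\le Ca$. Moreover, the resulting pairs $(X,B)$ occur as fibers of finitely many smooth polarized families over connected bases.
\end{theorem}

\begin{proof}
There are six steps. The letters $C,C_0,C_1$ denote positive constants that depend only on $n$ and $v$, and $C$ may change from line to line.

\step{1}{There is a line bundle $L$ such that $L\ge a$ and $L\pm e_k\ge a$ for all $k$, and
\begin{equation}\label{eq:L}
\deg_a(L)\le7,\qquad\vol(L)\le7^nv.
\end{equation}}
By Theorem~\ref{thm:DIFF} and~\eqref{eq:HYP} there are pseudoeffective classes $e_k^\pm$ with
$$
e_k=e_k^+-e_k^-,\qquad\sum_k\deg_a(e_k^++e_k^-)\le2.
$$
Expand the class $a+2\sum_k(e_k^++e_k^-)$ in the basis $e_1,\dots,e_\rho$ and round up each coefficient to an integer. This gives a line bundle with the class
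$$
L=a+\sum_k\bigl((2+\delta_k)e_k^++(2-\delta_k)e_k^-\bigr),\qquad0\le\delta_k<1.
$$
All coefficients lie between $1$ and $3$. Hence $L\ge a$, $L\pm e_k\ge a$, and $\deg_a(L)\le7$. The volume bound follows from part~(ii) of Theorem~\ref{thm:VOL}. This proves Step~1.

\medskip
Let $m=m(n)$ be the integer in part~(i) of Theorem~\ref{thm:BIR}.

\step{2}{There exist projective manifolds $\tX$ and $W$, birational morphisms $\mu:\tX\to X$ and $\nu:\tX\to W$, a very ample divisor $A$ on $W$, and a base point free divisor $H$ on $\tX$ that defines a birational morphism, such that
\begin{equation}\label{eq:HA}
H\le mL,\qquad H\le Ca,\qquad a\cdot A^{n-1}\le C,\qquad b_2(W)\le C.
\end{equation}}
The linear system $|mL|$ defines a birational map. Choose $\mu:\tX\to X$ such that the moving part $H$ of its pullback is base point free. Then $H\le mL$, and~\eqref{eq:L} gives
$$
1\le H^n\le(7m)^nv,\qquad H\cdot a^{n-1}\le7m\,a^n.
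$$
Hence $H\le7mn\,a$ by Siu's inequality, which is part~(i) of Theorem~\ref{thm:VOL}.

After a general projection, $H$ defines a birational morphism from $\tX$ onto a hypersurface $W'\subset\CP^{n+1}$ of degree $H^n\le C$. Apply resolution of singularities and Noetherian induction to the family of all irreducible hypersurfaces of degree at most $C$. It follows that $W'$ has a resolution $W$ with a very ample divisor $A$ such that $A-H$ is ample, $A^n\le C$, and $b_2(W)\le C$. Here $H$ also denotes the pullback of the hyperplane class to $W$. By blowing up $\tX$ we may assume that it admits a morphism $\nu$ to $W$. Since $A\cdot H^{n-1}\le A^n\le C$ and $H^n\ge1$, Siu's inequality gives $A\le CH$. Hence $A\le Ca$, and so $a\cdot A^{n-1}\le Ca^n\le C$. This proves Step~2.

\step{3}{We have $\rho\le C$. Moreover, there is a constant $t=t(n,v)>0$ such that $(X,t\Delta)$ is klt for every effective real divisor $\Delta$ with $\Delta\le a$.}
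Denote by $E_X$ and $E_W$ the divisors of the Jacobians of $\mu$ and $\nu$. They are effective, and their components are precisely the exceptional divisors of $\mu$ and $\nu$, respectively. Some positive power $K_X^k$ has a nowhere vanishing section~\cite{BEAUVILLE}. Its pullback to $\tX$ has the divisor $kE_X$. By birational invariance of pluricanonical forms this pullback also comes from a holomorphic section of $K_W^k$. Hence $E_X-E_W$ is an effective divisor. In particular every $\nu$-exceptional divisor is $\mu$-exceptional, so $\rho\le\dim N^1(W)\le b_2(W)\le C$.

Now let $\Delta\le a$ be effective. Since $2a-\Delta$ is big, there is an effective real divisor $\Theta$ in the class $2a$ such that $\Theta-\Delta$ is effective. Put $\Theta_W:=\nu_*\mu^*\Theta$. By~\eqref{eq:HA}, its multiplicity at every point of $W$ is at most
$$
\Theta_W\cdot A^{n-1}=2a\cdot A^{n-1}\le C.
$$
Thus $(W,t\Theta_W)$ is klt for $t:=1/(2C)$, by~\cite[Proposition~9.5.13]{LAZ}. Since $\mu^*\Theta$ is nef, the negativity lemma~\cite[Lemma~3.39]{KMORI} shows that $\nu^*\Theta_W-\mu^*\Theta$ is effective. Hence so is
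$$
(t\nu^*\Theta_W-E_W)-(t\mu^*\Theta-E_X).
$$
This means that the discrepancies of $(X,t\Theta)$ are at least those of $(W,t\Theta_W)$. Therefore $(X,t\Theta)$ is klt and so is $(X,t\Delta)$. This proves Step~3.

\step{4}{There are prime divisors $V_1,\dots,V_\rho$ on $X$ that form a basis of $N^1(X)$ and satisfy $V_k\le Ca$.}
The line bundles $L$ and $L+e_k$ are big. Hence, by part~(i) of Theorem~\ref{thm:BIR}, each of the linear systems $|mL|$ and $|m(L+e_k)|$ has a member. Choose one member of each. Their prime components span $N^1(X)$, so it suffices to show that every such component $V$ satisfies $V\le Ca$.

Since $e_k\le L$, we have $V\le2mL$. Let $\tV\subset\tX$ be the strict transform of $V$, and put $d:=H^{n-1}\cdot\tV$ and $c:=2(2n+1)$. By part~(ii) of Theorem~\ref{thm:BIR}, and because the volume does not decrease under pushforward,
$$
c^{n-1}d\le2^n\vol\bigl(K_{\tX}+\tV+cH\bigr)\le2^n\vol\bigl((2+c)mL\bigr)\le C.
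$$
Let $p:\tX\to\CP^n$ be the generically finite morphism defined by $n+1$ general sections of $H$. If $d>0$, then $p(\tV)$ is a hypersurface of degree at most $d$, and hence $\tV\le dH$. If $d=0$, then $p$ contracts $\tV$. In that case $\tV$ is a component of the ramification divisor of $p$, and hence $\tV\le K_{\tX}+(n+1)H$. Now push forward to $X$ and use $K_X\equiv0$ and~\eqref{eq:HA}. In both cases $V\le C\mu_*H\le Ca$. This proves Step~4.

\medskip
Consider an extremal ray of the closed cone of curves of $X$ on which some big class is negative. A small multiple of an effective representative of that class defines a klt pair, so the ray contains a curve by part~(ii) of Theorem~\ref{thm:MMP}. A curve of smallest $a$-degree in such a ray will be called {\bf minimal}.

\step{5}{There is a constant $C_0$ such that, for all $k$ and all minimal curves $\Gamma$,
\begin{equation}\label{eq:LENGTH}
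V_k\le C_0a,\qquad|V_k\cdot\Gamma|\le C_0(1+a\cdot\Gamma).
\end{equation}}
Let $\Delta\le a$ be an effective real divisor. We claim that
\begin{equation}\label{eq:DG}
\Delta\cdot\Gamma\ge-2n/t.
\end{equation}
We may assume that $\Delta\cdot\Gamma<0$. Since $(X,t\Delta)$ is klt by Step~3, part~(ii) of Theorem~\ref{thm:MMP} provides a curve $\Gamma'$ in the ray of $\Gamma$ with $t\Delta\cdot\Gamma'\ge-2n$. By minimality, $\Gamma$ is numerically equivalent to $\lambda\Gamma'$ with $0<\lambda\le1$. This proves~\eqref{eq:DG}.

Now let $C$ be the constant of Step~4. Apply~\eqref{eq:DG} first to $V_k/C$ and then to an effective representative of the big class $a-V_k/(2C)$. This yields
$$
-2nC/t\le V_k\cdot\Gamma\le2C(a\cdot\Gamma+2n/t)
$$
and proves Step~5.

\step{6}{We prove Theorem~\ref{thm:BOUND}.}
Write $a=\sum_k\alpha_kV_k$ and put $\varepsilon:=1/(4\rho C_0)$. By Dirichlet's approximation theorem there are integers $q,p_1,\dots,p_\rho$ such that
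$$
1\le q\le\lceil1/\varepsilon\rceil^\rho,\qquad|q\alpha_k-p_k|\le\varepsilon.
$$
Thus $q\le C$ by Step~3. It follows from~\eqref{eq:LENGTH} that the integral divisor $B_0:=\sum_kp_kV_k$ satisfies
\begin{equation}\label{eq:B0}
\tfrac34a\le B_0\le(q+\tfrac14)a,\qquad
B_0\cdot\Gamma\ge\tfrac34a\cdot\Gamma-\tfrac14
\end{equation}
for all minimal curves $\Gamma$. Since $B_0\cdot\Gamma$ is an integer, it is nonnegative. Moreover, $B_0\cdot\Gamma\ge\frac12a\cdot\Gamma$ whenever $a\cdot\Gamma\ge1$.

Next consider the vectors $(V_1\cdot\Gamma,\dots,V_\rho\cdot\Gamma)\in\Z^\rho$ of the minimal curves with $a\cdot\Gamma<1$. By~\eqref{eq:LENGTH} they lie in the cube $[-2C_0,2C_0]^\rho$, and they pair positively with $(\alpha_1,\dots,\alpha_\rho)$. There are only finitely many sets of integer points in this cube. For each of them that lies in an open half-space through the origin, fix an integer vector that pairs positively with all its elements. In this way we obtain a divisor $y=\sum_ky_kV_k$, with integer coefficients $|y_k|\le C$, such that $y\cdot\Gamma>0$ for all minimal curves with $a\cdot\Gamma<1$. By~\eqref{eq:LENGTH} there is an integer $C_1$ such that $-C_1a\le y\le C_1a$, and $|y\cdot\Gamma|\le C_1a\cdot\Gamma$ for all minimal curves with $a\cdot\Gamma\ge1$. Define
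$$
B:=4C_1B_0+y.
$$
Then $a\le B\le Ca$ by~\eqref{eq:B0}, and $B\cdot\Gamma>0$ for every minimal curve $\Gamma$.

Suppose that $B$ is not ample. By Kleiman's criterion there is an extremal ray of the closed cone of curves on which $B$ is nonpositive. The big class $B-\frac12a$ is negative on this ray. Hence the ray contains a minimal curve, and this contradicts the positivity of $B$ on minimal curves. Thus $B$ is ample. Since $B^n\le C^nv$ and $K_X\cdot B^{n-1}=0$, the last assertion of the theorem follows from part~(iii) of Theorem~\ref{thm:BIR}. This proves Theorem~\ref{thm:BOUND}.
\end{proof}

\subsection*{A criterion for boundedness}

For a projective Calabi--Yau manifold $X$ define
$$
w(X):=\inf\Bigl\{a^n\bigl(|e_1|_a+\cdots+|e_\rho|_a\bigr)^n\Bigr\}.
$$
The infimum is over all ample classes $a$ and all bases of $N^1(X)$ that consist of classes of line bundles. The expression in braces does not change when $a$ is rescaled.

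\begin{corollary}\label{cor:CRIT}
A set of $n$-dimensional Calabi--Yau manifolds with $h^{2,0}=0$ is contained in finitely many smooth projective families if and only if $w$ is bounded on it.
\end{corollary}

\begin{proof}
If $w$ is bounded, rescale $a$ so that~\eqref{eq:HYP} holds and apply Theorem~\ref{thm:BOUND}. Conversely, consider a smooth polarized family over a connected base whose fibers have $h^{2,0}=0$. Then $N^1=H^2$ on every fiber, and parallel transport preserves the polarization, the integral classes, and all intersection numbers. Hence $w$ is bounded on the fibers.
\end{proof}

\section{Moduli spaces}\label{sec:MODULI}

\subsection*{Finiteness of deformation classes}

Throughout this section $M$ is a closed connected oriented $2n$-manifold.

\begin{theorem}\label{thm:FINITE}
Let $K\subset H^2(M;\R)$ be a compact set on which $a^n>0$. Then the complex structures $J\in\sJ_{\INT,0}(M)$ that admit a K\"ahler class in $K$ belong to finitely many deformation classes.
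\end{theorem}

\begin{proof}
See page~\pageref{proof:FINITE}.
\end{proof}

Lemma~\ref{le:NS} treats the case where the space $N^1$ is fixed, and in particular the case $h^{2,0}=0$. The general case is reduced to it by deforming the torus and hyperk\"ahler factors in the Beauville--Bogomolov decomposition. For the latter we need Lemma~\ref{le:HK}, which is an equivariant version of the standard argument with chains of twistor lines (see~\cite{HUY,HUY2}).

\begin{lemma}[{\bf Fixed N\'eron--Severi Space}]\label{le:NS}
Let $N\subset H^2(M;\R)$ be a rational subspace and let $K\subset N$ be a compact set on which $a^n>0$. Then the projective complex structures $J\in\sJ_{\INT,0}(M)$ with $N^1(M,J)=N$ that admit a K\"ahler class in $K$ belong to finitely many deformation classes.
\end{lemma}

\begin{proof}
Fix a basis $e_1,\dots,e_\rho$ of $N$ that consists of integral classes. By the Lefschetz theorem on $(1,1)$-classes these are classes of line bundles for each $J$ in question. The formula~\eqref{eq:NORM} for $|e_k|_a^2$ does not involve $J$ and is bounded on $K$. Hence there are constants $\lambda,v>0$ such that $\lambda a$ satisfies~\eqref{eq:HYP} whenever $a\in K$ is a K\"ahler class. Now Theorem~\ref{thm:BOUND} applies. By Ehresmann's theorem, complex structures on $M$ that occur in one smooth family over a connected base belong to the same deformation class. This proves Lemma~\ref{le:NS}.
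\end{proof}

\begin{lemma}[{\bf Hyperk\"ahler Factors}]\label{le:HK}
Let $S$ be an irreducible hyperk\"ahler manifold with Beauville--Bogomolov form $q$. Let $G$ be a finite group that acts holomorphically on $S$ and preserves the holomorphic symplectic form. Put $V:=H^2(S;\Q)^G$ and let $b\in V$ with $q(b)>0$. Then there is a piecewise smooth path of $G$-invariant complex structures of K\"ahler type on $S$ that starts at the given one and ends at a complex structure for which $b$ is a K\"ahler class and spans the $(1,1)$-classes in $V$.
\end{lemma}

\begin{proof}
The form $q$ has signature $(3,\dim V-3)$ on $V_\R$. Every $G$-invariant Ricci-flat K\"ahler metric determines a positive $3$-plane $\Pi\subset V_\R$ and a twistor sphere of $G$-invariant complex structures. Each nonzero vector in $\Pi$ is a K\"ahler class for the member of this sphere whose period plane is its orthogonal complement in $\Pi$, suitably oriented. Call $\Pi$ {\it attained} if it comes from a twistor sphere that can be reached by a path as in the lemma. Call a vector in $V_\R$ {\it generic} if it is not orthogonal to any nonzero element of $V$. A $3$-plane is spanned by generic vectors if and only if it is not orthogonal to any nonzero element of $V$.

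Suppose that $\Pi$ is attained and that $w_2,w_3\in\Pi$ are linearly independent generic vectors. Consider a member of the twistor sphere whose period plane is spanned by $w_2,w_3$. It contains no curve, because the sum of the $G$-translates of a curve would be dual to a nonzero $(1,1)$-class in $V$. Hence its K\"ahler cone is its whole positive cone~\cite{BOUCKSOM}. By Yau's theorem~\cite{YAU} it follows that every positive $3$-plane in $V_\R$ that contains $w_2,w_3$ is attained.

The set $\mathscr{F}\subset V_\R^3$ of triples that span a positive $3$-plane is open. It has two components, which are exchanged by changing the sign of one vector. Consider a product of three open sets that is contained in $\mathscr{F}$. Any two triples of generic vectors in it are related by changing one vector at a time. So either all or none of the planes they span are attained. Since generic vectors are dense, either all or none of the positive $3$-planes spanned by generic vectors are attained.

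The first alternative holds, as one sees by taking the given complex structure and a very general invariant K\"ahler class. Now choose very general vectors $w_2,w_3\in b^\perp\subset V_\R$ that span a positive plane. Then the span of $b,w_2,w_3$ is not orthogonal to any nonzero element of $V$, so it is attained. The member of its twistor sphere with K\"ahler class $b$ has the required properties. This proves Lemma~\ref{le:HK}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FINITE}]\label{proof:FINITE}
Let $J\in\sJ_{\INT,0}(M)$ have a K\"ahler class $a\in K$, and equip $(M,J)$ with the Ricci-flat metric in this class. By the Beauville--Bogomolov theorem~\cite{BEAUVILLE}, a finite Galois cover of $(M,J)$ is the product of a torus $T$, of irreducible hyperk\"ahler manifolds, and of a simply connected manifold with $h^{2,0}=0$. The covering group $G$ acts by isometries. It therefore respects this decomposition and permutes the hyperk\"ahler factors.

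Choose representatives $S_1,\dots,S_r$ of the orbits of those hyperk\"ahler factors whose stabilizer $G_j$ preserves the holomorphic symplectic form. Let $Y$ be the product of all simply connected factors outside these orbits. Then
\begin{equation}\label{eq:SPLIT}
H^2(M;\Q)=V_T\oplus V_1\oplus\cdots\oplus V_r\oplus V_Y,
\end{equation}
where $V_T=H^2(T;\Q)^G$, $V_j\cong H^2(S_j;\Q)^{G_j}$, and $V_Y=H^2(Y;\Q)^G$. The summands are sub-Hodge structures, and $V_Y$ is of type $(1,1)$.

\step{1}{As $J$ varies, only finitely many splittings~\eqref{eq:SPLIT} occur. For each of them, the Beauville--Bogomolov form $q_j$ on $V_j$ is determined up to a nonzero factor.}
The polynomial $F(x):=x^n$ on $H^2(M;\R)$ does not depend on $J$. It is a product of polynomials $F_T,F_1,\dots,F_r,F_Y$ on the summands. By the hard Lefschetz theorem, none of these is constant along a nonzero direction in its own summand. Hence each summand consists of the directions along which all the other factors are constant. So the splitting is determined by a partition of the irreducible factors of $F$. By the Fujiki relation, $F_j$ is a nonzero multiple of a power of $q_j$. This proves Step~1.

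\step{2}{There is a finite list of pairs $(N_T,b_T)$, where $N_T\subset V_T$ is a subspace and $b_T\in N_T$, with the following property. For every $J$ the torus $T$ can be deformed $G$-equivariantly so that, for a pair in the list, $N_T$ is the space of $(1,1)$-classes in $V_T$ and $b_T$ is a K\"ahler class.}
The group $\pi_1(T)$ is a free abelian normal subgroup of finite index in $\pi_1(M)$. Any two such subgroups are commensurable. So the space $U:=\pi_1(T)\otimes\Q$, with the conjugation action of $\pi_1(M)$, does not depend on $J$. The same holds for the identification of $V_T$ with $H^2(\pi_1(M);\Q)$, which is the space of invariant $2$-forms on $U$. Since $G$ acts on $T$ by affine maps, every invariant linear complex structure on $U_\R$ defines a $G$-invariant complex structure on $T$.

These linear complex structures form a real algebraic manifold, which has finitely many components. Each component contains an element with a rational invariant K\"ahler form. To find one, approximate an invariant K\"ahler form by a rational invariant $2$-form and take its polar decomposition. Fix such an element and such a form in each component. This proves Step~2.

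\step{3}{We prove Theorem~\ref{thm:FINITE}.}
By Step~1 we may fix the splitting~\eqref{eq:SPLIT}, and we may fix the forms $q_j$ up to positive factors. Choose classes $b_j\in V_j$ with $q_j(b_j)>0$. Deform $T$ as in Step~2. Deform each $S_j$ as in Lemma~\ref{le:HK}, and transport this deformation to the other factors in its orbit. Leave $Y$ unchanged. The result is $G$-invariant and descends to a complex structure $J'$ on $M$ in the deformation class of $J$.

Write $a=a_T+a_1+\cdots+a_r+a_Y$ according to~\eqref{eq:SPLIT}. Then
$$
a':=b_T+b_1+\cdots+b_r+a_Y
$$
is a K\"ahler class for $J'$. It lies in the real span $N$ of the rational $(1,1)$-classes of $J'$, which is
$$
N=\bigl(N_T\oplus\Q b_1\oplus\cdots\oplus\Q b_r\oplus V_Y\bigr)\otimes\R.
$$
So $J'$ is projective by Kodaira's theorem, and $N^1(M,J')=N$ belongs to a finite list. The classes $a'$ form a bounded set, and
$$
F(a')=F(a)\,\frac{F_T(b_T)}{F_T(a_T)}\prod_{j=1}^r\frac{F_j(b_j)}{F_j(a_j)}.
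$$
Here $F(a)$ is bounded below on $K$, the numerators take finitely many nonzero values, and the denominators are bounded in absolute value. Hence $F(a')$ is bounded below by a positive constant. Thus Lemma~\ref{le:NS} applies to the complex structures $J'$. This proves Theorem~\ref{thm:FINITE}.
\end{proof}

\subsection*{The polarized moduli space}

\begin{theorem}\label{thm:POL}
Let $\om$ be a symplectic form on $M$ with real first Chern class zero, and suppose that the compatible complex structures have $h^{2,0}=0$. Then $\sM_0(M,\om)$ has finitely many connected components.
\end{theorem}

\begin{proof}
Let $J_1,J_2,\dots$ be a sequence in $\sJ_{\INT,0}(M,\om)$. We show that two of its terms lie in the same path component of $\sM_0(M,\om)$. Put $a:=[\om]$, and let $\Lambda\subset H^2(M;\R)$ be the lattice of integral classes.

As in the proof of Lemma~\ref{le:NS}, Theorem~\ref{thm:BOUND} gives ample classes $B_i\in\Lambda$ for $J_i$ with $B_i\le Ca$, where $C$ does not depend on $i$. Since $B_i^2\cdot a^{n-2}>0$, it follows from~\eqref{eq:NORM} that $|B_i|_a\le nC$. So only finitely many classes $B_i$ occur. After passing to a subsequence we may assume that $B_i=B$ for all $i$. We may also assume that $(M,J_i,B)$ is isomorphic to the fiber over a point $s_i$ of one smooth polarized family over a connected complex manifold $S$.

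Choose a path in $S$ from $s_1$ to each $s_i$. Parallel transport along it defines an automorphism of $\Lambda$ that preserves $B$ and the polynomial $x^n$. It therefore preserves the norm $|\cdot|_B$. There are only finitely many such automorphisms. Hence there are indices $i\ne j$ and a path from $s_i$ to $s_j$ along which parallel transport takes $a$ to $a$.

Lift this path to the universal cover of $S$, and extend $a$ over the cover as a flat section. This section is everywhere of type $(1,1)$, because $h^{2,0}=0$. It is a K\"ahler class on an open set that contains both endpoints of the path. By the theorem of Demailly and P\u{a}un on the K\"ahler cones of very general fibers~\cite[Section~5]{DPAUN}, this open set contains the complement of a countable union of proper analytic subsets. Hence it is connected, and we may choose the path inside it.

Trivialize the family along the path. We obtain complex structures $I_t$, $0\le t\le1$, on $M$ with K\"ahler class $a$. They satisfy $I_0=J_i$ and $I_1=\phi^*J_j$ for a diffeomorphism $\phi$ with $\phi^*a=a$. Let $\om_t$ be the Ricci-flat K\"ahler form of $I_t$ in the class $a$. It depends smoothly on $t$, and by uniqueness $\om_0=\om$ and $\om_1=\phi^*\om$. Moser's argument gives an isotopy $\psi_t$ with $\psi_0=\mathrm{id}$ and $\psi_t^*\om_t=\om$. Then $\psi_t^*I_t$ is a path in $\sJ_{\INT,0}(M,\om)$ from $J_i$ to $(\phi\circ\psi_1)^*J_j$, and $\phi\circ\psi_1$ is a symplectomorphism. This proves Theorem~\ref{thm:POL}.
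\end{proof}

\appendix

\section{Positivity results}\label{app:POS}

This appendix states the results from the literature that are used in Sections~\ref{sec:EFF} and~\ref{sec:BOUND}. Throughout, $Y$ is a connected projective manifold of dimension $n\ge2$. A class in $N^1(Y)$ is {\bf big} if it lies in the interior of the pseudoeffective cone. The function $\vol:N^1(Y)\to[0,\infty)$ is continuous, is positive precisely on the big classes, and is given by $\vol(x)=x^n$ on nef classes~\cite[Section~2.2]{LAZ}.

\begin{theorem}[{\bf Volumes}]\label{thm:VOL}
{\bf (i)} If $x,y\in N^1(Y)$ are nef and $y^n>0$, then the class
$$
n\,\frac{x\cdot y^{n-1}}{y^n}\,y-x
$$
is pseudoeffective.

\smallskip\noindent{\bf (ii)}
If $x$ is pseudoeffective and $a$ is ample, then $\vol(x)\le\deg_a(x)^n\,a^n$.

\smallskip\noindent{\bf (iii)}
The volume is continuously differentiable on the big cone. At a nef and big class $P$ its derivative is $d\vol(P)z=nP^{n-1}\cdot z$.
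\end{theorem}

Part~(i) is Siu's inequality~\cite[Theorem~2.2.15]{LAZ}. Part~(ii) follows from the Khovanskii--Teissier inequality and Fujita approximation~\cite[Sections~1.6 and~11.4]{LAZ}. Part~(iii) is~\cite[Theorem~A]{BFJ}.

\begin{theorem}[{\bf Datar--Pingali}]\label{thm:DP}
Let $\chi$ be a K\"ahler form on $Y$ and let $\alpha$ be a K\"ahler class. Assume that
$$
\alpha^n>[\chi]^{n-1}\cdot\alpha,\qquad n\,\alpha^{n-1}\cdot V>[\chi]^{n-1}\cdot V
$$
for every prime divisor $V\subset Y$. Then there is a K\"ahler form $\om$ in the class $\alpha$ such that
$$
\om^n=\chi^{n-1}\wedge\om+f\chi^n,\qquad
f:=\frac{\alpha^n-[\chi]^{n-1}\cdot\alpha}{[\chi]^n}>0.
$$
\end{theorem}

This is the case $c_1=1$, $c_2=\dots=c_{n-1}=0$ of the numerical criterion in~\cite{DP} for the equation $\om^n=\sum_{k=1}^{n-1}c_k\chi^{n-k}\wedge\om^k+f\chi^n$. In general the criterion requires that
$$
\binom np\alpha^{n-p}\cdot V>\sum_{k\ge p}c_k\binom kp[\chi]^{n-k}\cdot\alpha^{k-p}\cdot V
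$$
for all subvarieties $V$ of positive codimension $p$. In our case the right hand side vanishes for $p\ge2$.

\begin{theorem}[{\bf Minimal Models}]\label{thm:MMP}
Let $X$ be a projective Calabi--Yau manifold of dimension $n$.

\smallskip\noindent{\bf (i)}
For every big rational class $D$ there exist a projective manifold $Y$, a birational morphism $\pi:Y\to X$, and a nef class $P\in N^1(Y)$ such that $\pi^*D-P$ is effective and $P^n=\vol(D)$.

\smallskip\noindent{\bf (ii)}
Let $\Delta$ be an effective real divisor such that $(X,\Delta)$ is klt. Then every extremal ray of the closed cone of curves on which $\Delta$ is negative contains a curve $\Gamma$ with $\Delta\cdot\Gamma\ge-2n$.
\end{theorem}

For part~(i), choose an effective rational divisor $\Delta$ in a small multiple of $D$ such that $(X,\Delta)$ is klt. Then $K_X+\Delta$ is big, so the pair has a log terminal model by~\cite{BCHM}. Take for $Y$ a common resolution of $X$ and this model. Part~(ii) is the cone theorem with Kawamata's bound on the length of an extremal ray~\cite{KAWAMATA} (see also~\cite[Theorem~3.7]{KMORI} and~\cite[Section~3.8]{BCHM}).

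\begin{theorem}[{\bf Boundedness}]\label{thm:BIR}
{\bf (i)} There is an integer $m=m(n)$ such that $|mL|$ defines a birational map for every big line bundle $L$ on every projective Calabi--Yau manifold of dimension $n$.

\smallskip\noindent{\bf (ii)}
Let $H$ be a base point free divisor on $Y$ that defines a birational morphism, let $V\subset Y$ be a prime divisor, and put $c:=2(2n+1)$. Then
$$
V\cdot(cH)^{n-1}\le2^n\vol(K_Y+V+cH).
$$

\smallskip\noindent{\bf (iii)}
The pairs $(Y,B)$, where $B$ is an ample line bundle with $B^n$ and $|K_Y\cdot B^{n-1}|$ bounded by a given constant, occur as fibers of finitely many smooth polarized families over connected smooth bases.
\end{theorem}

Part~(i) is~\cite[Corollary~1.4]{BIRKAR} and part~(ii) is~\cite[Lemma~3.2]{HMX}. Part~(iii) is the theorem of Koll\'ar and Matsusaka~\cite{KM}, combined with Matsusaka's big theorem.

\end{document}
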